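\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\w}{\omega}
\newcommand{\IL}{\mathbb L}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\forces}{\Vdash}

\title[Hurewicz products in the Laver model]{A short proof of the product
theorem for Hurewicz spaces in the Laver model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E35, 54D20. Secondary: 54B10, 03E05.}
\keywords{Hurewicz space, product, Laver forcing, Laver property,
pure decision.}

\begin{document}

\begin{abstract}
We give a short proof of Zdomskyy's theorem that, in the Laver model, a
Lindel\"of product of two Hurewicz spaces is Hurewicz. Forcing is used only
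for a statement about binary sequences, which is proved by thinning out one
Laver tree. The theorem follows from this statement and the definition of the
Hurewicz property, for all topological spaces at once.
\end{abstract}

\maketitle

\section{Introduction}

Following \cite{Hur27}, call a topological space $X$ \emph{Hurewicz} if from
any open covers $\U_n$ of $X$, $n\in\w$, one can select finite subfamilies
$\V_n\subset\U_n$ so that each point of $X$ lies in $\bigcup\V_n$ for almost
all $n$. Here and below ``almost all'' means ``all but finitely many'', and no
separation axioms are assumed.

Hurewicz spaces are Lindel\"of, but a product of two of them need not be
\cite[Section~3]{Tod95}. Even for sets of reals, the Hurewicz property is not
productive under CH \cite[Theorem~2.12]{COC2}, nor in the Miller model
\cite{RepZdo19}. Laver's model \cite{Lav76} is different. Repov\v{s} and
Zdomskyy \cite{RepZdo17} showed that there a Lindel\"of product of two
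Hurewicz spaces has the weaker property of Menger, and Zdomskyy
\cite[Theorem~1.1]{Zdo19} then obtained the following result.

\begin{theorem}[Zdomskyy]\label{main}
The following statements hold in the Laver model.
\begin{enumerate}
\item If $X$ and $Y$ are Hurewicz and $X\times Y$ is Lindel\"of, then
$X\times Y$ is Hurewicz.
\item Every finite product of metrizable Hurewicz spaces is Hurewicz.
\end{enumerate}
\end{theorem}

The proof in \cite{Zdo19} rests on a structure theorem for Hurewicz subspaces
of $2^\w$. It is derived from their characterization by separation with
$G_\delta$-sets \cite[Theorem~5.7]{COC2} and from Laver's analysis of names in
the whole iteration \cite[Lemma~14]{Lav76}. A tube lemma for $G_\delta$-sets
and the preservation of the Hurewicz property by unions of fewer than
$\mathfrak b$ sets then settle the case $X,Y\subset2^\w$. The general case is
reduced to this one by means of semifilters \cite{Zdo05}. Later Repov\v{s} and
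Zdomskyy \cite{RepZdo25} extended the argument to products of a Hurewicz space
with a Menger space. Together with \cite[Theorem~4.8]{SzeTsa17}, their
stronger result gives a second, longer route to Theorem~\ref{main}.

Our purpose is to prove Theorem~\ref{main} without any of these tools. We
start from an elementary remark: if rectangles $A_k\times B_k$ cover
$X\times Y$ and the indices are split into two classes, then either the $A_k$
of the first class cover $X$, or the $B_k$ of the second class cover $Y$. The
Hurewicz property of the factors can therefore deal with countably many
splittings at a time. A combinatorial statement $(*)$, in which the spaces
play no role, lets us pass from countably many splittings to all of them. To
prove $(*)$ we need only textbook facts about the Laver model, listed as
(L1)--(L3) below.

The forcing argument uses several earlier ideas. Attaching finitely many limit
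reals to each node of a tree is due to Laver \cite[Lemma~14]{Lav76}; we need
this for a single Laver real only, and prove it. Miller and Tsaban
\cite{MilTsa10} combined it with a closing-off argument to study covering
properties, and \cite{RepZdo17,Zdo19,RepZdo25} follow their method. The plan of
solving every countable part of a problem and then merging the solutions by one
function comes from Dow's proof \cite{Dow90} that $\alpha_2$-spaces are
$\alpha_1$ in the Laver model. Our contribution is the formulation of $(*)$
and the direct passage from it to products.

\section{Proof of Theorem~\ref{main}}

For $k\in\w$ let $\{0,1\}^k$ be the set of binary sequences of length $k$. For
sequences, $s\subset t$ means that $s$ is an initial segment of $t$, possibly
equal to $t$.

\begin{definition}\label{def_star}
We denote by $(*)$ the following statement. Suppose that a function
$h_Q:\w\times Q\to\w$ is given for every countable $Q\subset2^\w$. Then there
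is $\ell\in\w^\w$ such that for every sequence $\la s_n:n\in\w\ra$ with
$s_n\in\{0,1\}^{\ell(n)}$ there is a countable $Q\subset2^\w$ satisfying
\begin{equation}\label{eq_star}
\exists q\in Q\ \big(q\uhr h_Q(n,q)\subset s_n\big)
\quad\text{for almost all } n.
\end{equation}
\end{definition}

A \emph{Laver tree} is a tree $T\subset\w^{<\w}$ with a node, its \emph{stem},
which is comparable with all nodes of $T$ and such that
$\mathrm{succ}_T(t)=\{k:t^\frown k\in T\}$ is infinite whenever
$\mathrm{stem}(T)\subset t\in T$. The Laver forcing $\IL$ consists of these
trees, smaller trees being stronger. We write $T_t$ for the tree of all nodes
of $T$ comparable with $t$. The \emph{Laver model} is the extension
$V[G_{\w_2}]$ of a model $V$ of CH by the countable support iteration of $\IL$
of length $\w_2$, and $V[G_\alpha]$ are the intermediate models. We shall use
three standard facts.

\begin{itemize}
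\item[(L1)] Cardinals are preserved, and CH holds in $V[G_\alpha]$ for
$\alpha<\w_2$. If $\alpha\leq\w_2$ has uncountable cofinality, then each real
of $V[G_\alpha]$ belongs to $V[G_\beta]$ for some $\beta<\alpha$.

\item[(L2)] \emph{The Laver property.} Let $\alpha<\w_2$, let
$\la E_n:n\in\w\ra\in V[G_\alpha]$ be a sequence of finite sets, and let
$e\in\prod_nE_n$ belong to $V[G_{\w_2}]$. Then there is
$\la S_n:n\in\w\ra\in V[G_\alpha]$ such that $e(n)\in S_n\subset E_n$ and
$|S_n|\leq2^n$ for all $n$.

\item[(L3)] \emph{Pure decision.} If $E$ is a finite set and $T\in\IL$ forces
$\dot e\in E$, then some Laver tree $T'\subset T$ with the same stem decides
$\dot e$.
\end{itemize}

For (L1) and (L3) see \cite{Lav76} or \cite[Chapter~28]{Jec03}. Fact (L2) holds
because the iteration has the Laver property
\cite[Sections~6.3 and~7.3]{BarJud95}, and each of its tails is again such an
iteration \cite[Lemma~11]{Lav76}. The two facts that concern the iteration,
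(L1) and (L2), are equally true of the Miller model, where Theorem~\ref{main}
fails.

\begin{lemma}\label{laver}
The statement $(*)$ holds in the Laver model.
\end{lemma}

\begin{proof}
Let the functions $h_Q$ be given. Through an enumeration of $Q$, both $Q$ and
$h_Q$ are coded by reals. So by (L1), for each $\beta<\w_2$ some later
intermediate model contains $h_Q$ for all the $\w_1$ many
$Q\in V[G_\beta]$ that are countable in $V[G_\beta]$. Repeating this $\w_1$
times and taking the supremum, we get $\alpha<\w_2$ such that $M=V[G_\alpha]$
satisfies
\begin{equation}\label{eq_closed}
h_Q\in M\quad\text{whenever $Q\in M$ is countable in $M$.}
\end{equation}
Write $V[G_{\alpha+1}]=M[H]$, where $H$ is $\IL$-generic over $M$. We show that
the Laver real $\ell$, the common branch of the trees in $H$, witnesses $(*)$.

Fix $\la s_n:n\in\w\ra\in V[G_{\w_2}]$ with $s_n\in\{0,1\}^{\ell(n)}$. By (L2)
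applied over $M[H]$, there is a family
$\la\dot s_{n,i}:n\in\w,\ i<2^n\ra\in M$ of $\IL$-names, each $\dot s_{n,i}$
being a name for an element of $\{0,1\}^{\dot\ell(n)}$, such that
$s_n\in\{\dot s_{n,i}^H:i<2^n\}$ for all $n$.

Work in $M$. Call $T\in\IL$ \emph{convergent} if, whenever
$\mathrm{stem}(T)\subset t\in T$, $n=|t|$ and $i<2^n$, there is
$q_{t,i}\in2^\w$ such that for every $m\in\w$
\begin{equation}\label{eq_conv}
T_{t^\frown k}\forces q_{t,i}\uhr m\subset\dot s_{n,i}
\quad\text{for almost all } k\in\mathrm{succ}_T(t).
\end{equation}
Convergent trees are dense. Indeed, take any $T\in\IL$, let $t$ be its stem, and
let $n=|t|$. For $k\in\mathrm{succ}_T(t)$ the tree $T_{t^\frown k}$ forces
$\dot\ell(n)=k$, which leaves finitely many possible values for the tuple
$\la\dot s_{n,i}:i<2^n\ra$. Using (L3), shrink each $T_{t^\frown k}$, keeping
its stem, so that it decides this tuple. Padded with zeros, the decided tuples
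form a sequence in a finite power of $2^\w$. By compactness it converges along
an infinite set of $k$'s. Keep only these $k$, and let $\la q_{t,i}:i<2^n\ra$
be the limit. This secures \eqref{eq_conv} at $t$. Now do the same in each
remaining $T_{t^\frown k}$, and continue level by level. The immediate
successors of a node do not change after it has been treated, so the
intersection of the resulting trees is a Laver tree. It is convergent, since
\eqref{eq_conv} passes to stronger conditions.

Thus $H$ contains a convergent tree $T$. Fix its reals $q_{t,i}$ in $M$, and
let $Q$ be the set of all of them. By \eqref{eq_closed}, $h_Q\in M$. For
$t\supset\mathrm{stem}(T)$ of length $n$, call a node $t^\frown k\in T$
\emph{bad} unless
\[
T_{t^\frown k}\forces q_{t,i}\uhr h_Q(n,q_{t,i})\subset\dot s_{n,i}
\quad\text{for all } i<2^n.
\]
The set of bad nodes belongs to $M$, and by \eqref{eq_conv} each node has only
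finitely many bad immediate successors. Given a condition $T'\subset T$,
delete all bad nodes strictly above its stem, together with their extensions.
What remains is a Laver tree in $M$ with finitely many bad nodes. By genericity
$H$ contains such a tree, so $\ell$ passes through only finitely many bad
nodes.

For all large $n$, then, $t=\ell\uhr n$ extends the stem of $T$ and
$\ell\uhr(n+1)$ is not bad. Choose $i<2^n$ with $s_n=\dot s_{n,i}^H$. Since
$T_{\ell\uhr(n+1)}\in H$, we have $q_{t,i}\uhr h_Q(n,q_{t,i})\subset s_n$. This
is \eqref{eq_star}.
\end{proof}

The rest of the argument takes place in ZFC.

\begin{lemma}\label{product}
Assume $(*)$. If $X$ and $Y$ are Hurewicz and $X\times Y$ is Lindel\"of, then
$X\times Y$ is Hurewicz.
\end{lemma}

\begin{proof}
Let $\U_n$, $n\in\w$, be open covers of $X\times Y$. As the product is
Lindel\"of, each $\U_n$ is refined by a cover $\{A^n_k\times B^n_k:k\in\w\}$
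consisting of open rectangles. It suffices to find $\ell\in\w^\w$ such that
every point of $X\times Y$ lies in $\bigcup_{k<\ell(n)}A^n_k\times B^n_k$ for
almost all $n$.

For a finite or infinite binary sequence $s$ put
\[
A(n,s)=\bigcup\{A^n_k:s(k)=0\},\qquad B(n,s)=\bigcup\{B^n_k:s(k)=1\}.
\]
For all $n\in\w$ and $q\in2^\w$ we have
\[
A(n,q)=X\quad\text{or}\quad B(n,q)=Y.
\]
Otherwise pick $x\in X\setminus A(n,q)$, $y\in Y\setminus B(n,q)$, and $k$ with
$\la x,y\ra\in A^n_k\times B^n_k$; then $q(k)$ can be neither $0$ nor $1$.

Let $Q\subset2^\w$ be countable. By the above, each pair
$\la n,q\ra\in\w\times Q$ gives an increasing open cover
$\{A(n,q\uhr m):m\in\w\}$ of $X$ or an increasing open cover
$\{B(n,q\uhr m):m\in\w\}$ of $Y$. Apply the Hurewicz property of $X$ to the
countably many covers of the first kind, and that of $Y$ to the covers given by
the remaining pairs. This yields $h_Q:\w\times Q\to\w$ such that for every
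$\la x,y\ra\in X\times Y$, almost all pairs $\la n,q\ra\in\w\times Q$ satisfy
\begin{equation}\label{eq_hur}
x\in A\big(n,q\uhr h_Q(n,q)\big)\quad\text{or}\quad
y\in B\big(n,q\uhr h_Q(n,q)\big).
\end{equation}

Let $\ell$ be provided by $(*)$ for these functions $h_Q$, and fix
$\la x,y\ra\in X\times Y$. Define $s_n\in\{0,1\}^{\ell(n)}$ by
\[
s_n(k)=1\iff x\in A^n_k,
\]
and take $Q$ as in \eqref{eq_star}. By \eqref{eq_star} and \eqref{eq_hur}, for
almost all $n$ we have $x\in A(n,s_n)$ or $y\in B(n,s_n)$. The definition of
$s_n$ rules out the first alternative. The second one says that $y\in B^n_k$
for some $k<\ell(n)$ with $s_n(k)=1$, and for this $k$ we have
$\la x,y\ra\in A^n_k\times B^n_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{laver} and~\ref{product} give (1). A metrizable Hurewicz space is
Lindel\"of and hence second countable. Finite products of such spaces are
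therefore second countable, and so Lindel\"of. Thus (2) follows from (1) by
induction on the number of factors.
\end{proof}

\end{document}
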